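\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Con}{\mathsf B}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HMF}{\mathrm{HMF}^{gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\HH}{HH}
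\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rouquier dimension of Calabi--Yau categories]
{Hochschild homology and the Rouquier dimension of Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic zero, the Rouquier dimension of an admissible subcategory
of the derived category of a smooth projective variety is shown to be at least
the top degree of its Hochschild homology. Over any field, a nonzero
admissible Calabi--Yau subcategory of dimension $n$ has Rouquier dimension
at least $n$, and a countable family of objects generates it with $n$ cones.
As a consequence, the central charge of a weighted homogeneous isolated
singularity, when it is an integer, is a lower bound for the Rouquier
dimension of its category of graded matrix factorizations.
\end{abstract}

\maketitle
\tableofcontents

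\section{Introduction}

The \emph{Rouquier dimension} $\Rdim\T$ of a triangulated category $\T$ is the
least $n$ such that every object of $\T$ can be built from one fixed object by
finite sums, shifts, direct summands and at most $n$ cones
(\cite{Rou}, see subsection \ref{ssec:ghost}).
For the bounded derived category $D(X)$ of a smooth projective variety,
Rouquier proved
\[
\dim X\le \Rdim D(X)\le 2\dim X .
\]
Orlov \cite{Or1} conjectured that the first inequality is an equality, and
proved this for curves.

Admissible subcategories $\A\subset D(X)$ are regarded as noncommutative
smooth projective varieties, and the same problem arises for them.
It has a clear expected answer when $\A$ is a \emph{Calabi--Yau category of
dimension $n$}, that is, when its Serre functor is the shift $[n]$.
Kuznetsov \cite{Ku3} constructed many such categories inside the derived
categories of Fano varieties. For them, a conjecture of Elagin and Lunts
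\cite[Conjecture 1.1]{EL} predicts $\Rdim\A\le n$.
The opposite inequality is the half that is known for varieties, but to our
knowledge it has been open for Calabi--Yau categories. Rouquier's proof takes
place in the local ring of a point, and $\A$ need not have anything resembling
points. Nor does the inequality follow formally from Serre duality:
the cluster category of a Dynkin quiver has Serre functor $[2]$ and
Rouquier dimension $0$.

The present paper proves this lower bound, and shows that it is a case of a
bound valid for all admissible subcategories. The main theorem
(Theorem \ref{thm:main}) states that, in characteristic zero,
\[
\Rdim\A\ \ge\ \max\{\,i\mid \HH_i(\A)\ne 0\,\},
\]
and that, over any field, \emph{a nonzero admissible Calabi--Yau subcategory
of dimension $n$ has Rouquier dimension at least $n$}.

\medskip
Three comments place this result among earlier work.

1. Lower bounds for the Rouquier dimension have mostly come from families of
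objects over a base of large dimension, as in Rouquier \cite{Rou} and
Oppermann \cite{Op}, or from a large ring acting on $\Ext$-groups, as in
Bergh--Iyengar--Krause--Oppermann \cite{BIKO}.
The second method gives nothing when all $\Ext$-algebras are finite
dimensional, as they are here. The first requires a supply of moduli.
For a Fano hypersurface, finding algebraic families that detect the extreme
Hodge pieces of the middle cohomology is a case of the generalized Hodge
conjecture, which is open in general (see \cite{Vo}).
Our proof needs only families over Artinian rings, and these are provided by
Goodwillie's theorem \cite{Go}.
A related use of Hodge theory is Olander's theorem \cite{Ol2} that a curve of
positive genus has diagonal dimension $2$. The diagonal dimension bounds
the Rouquier dimension from above, so that result does not give lower bounds for
the latter.

2. For the derived category of a Calabi--Yau variety our bound is Rouquier's.
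For any admissible Calabi--Yau category it is the best possible if the
conjecture of Elagin and Lunts holds. We do not prove that conjecture, and so
we do not prove $\Rdim\A=n$. We do prove its countable version:
there is a sequence of objects $G_0,G_1,\dots$ such that every object of $\A$
is built from some $G_s$ with $n$ cones (Theorem \ref{thm:count}).
The corresponding statement for $D(X)$ is due to Olander \cite{Ol1}.

3. Let $f$ be a polynomial of degree $h$ in variables of weights
$w_1,\dots,w_r$, with an isolated singularity. Generation in categories of
matrix factorizations was studied by Ballard, Favero and Katzarkov, who
estimated the generation times of particular generators and gave upper bounds
for the Rouquier dimension \cite{BFK1,BFK2}. We show that \emph{if the central
charge $\hat c=\sum_i(1-2w_i/h)$ is an integer, then the category of graded
matrix factorizations of $f$ has Rouquier dimension at least $\hat c$}
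(Theorem \ref{thm:mf}). For example, the Kuznetsov component of every smooth
cubic of dimension $3n-2$ has Rouquier dimension at least $n$.

\medskip
The paper is organized in the following way.

Section \ref{sec:prelim} collects the facts we need on ghost morphisms,
admissible subcategories and the Hochschild trace
$\tr(a)\in\HH_{-n}$ of a morphism $a\colon E\to E[n]$.

In section \ref{sec:trace} we show that, in characteristic zero, the classes
of lowest negative degree in $\HH_*(\A)$ are traces
(Corollary \ref{cor:bottom}).

Section \ref{sec:factor} contains the central argument. Without changing its
trace, $a$ can be replaced by a Yoneda product of $n$ extensions of vector
bundles. After a twist by $\cO(m)$ with $m\gg0$, each of these extensions is
invisible to a given generator. The twist acts unipotently on Hochschild
homology, so the projection of the product to $\A$ remains nonzero for
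infinitely many $m$ (Corollary \ref{cor:criterion}).

The results are stated in section \ref{sec:main} and proved in
section \ref{sec:proof}. Section \ref{sec:list} lists examples.

Throughout, $k$ is a field and $X$ is a smooth projective scheme over $k$, not
necessarily connected, with a very ample line bundle $\cO(1)$.
We write $\cH^j(E)$ for the cohomology sheaves of a complex $E$.
All functors are derived.

\section{Categories and their invariants}\label{sec:prelim}

\subsection{Rouquier dimension and ghosts}\label{ssec:ghost}

Let $G$ be an object of a triangulated category $\T$. Denote by $\la G\ra_1$
the full subcategory of direct summands of finite sums of shifts of $G$.
Denote by $\la G\ra_{j+1}$ that of direct summands of objects $E$ which fit in
a triangle $E'\to E\to E''\to E'[1]$ with $E'\in\la G\ra_j$ and
$E''\in\la G\ra_1$.

\begin{defn}
The \emph{Rouquier dimension} $\Rdim\T$ is the infimum of the integers $n\ge0$
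such that $\T=\la G\ra_{n+1}$ for some $G\in\T$.
A morphism $u$ is a \emph{$G$-ghost} if $\Hom(G,u[j])=0$ for all $j\in\Z$.
\end{defn}

\begin{lem}[Ghost lemma, see {\cite[Lemma 4.11]{Rou}}]\label{lem:ghost}
If a composition $E_0\to E_1\to\dots\to E_n$ of $n\ge1$ $G$-ghosts is nonzero,
then $E_0\notin\la G\ra_n$. Consequently, if such a composition exists for
every $G\in\T$, then $\Rdim\T\ge n$.
\qed\end{lem}

\subsection{Admissible subcategories}

We equip $D(X)$ with its standard dg enhancement $\Perf(X)$, and its
subcategories with the induced enhancements. A full triangulated subcategory
$\A\subset D(X)$ is \emph{admissible} if the inclusion $\iota$ has a left
adjoint $\lambda$ and a right adjoint $\rho$.
These adjoints are given by Fourier--Mukai kernels \cite{Ku1}, so they lift to
quasi-functors of dg categories, with $\lambda\iota\simeq\id\simeq\rho\iota$.

\subsection{Hochschild homology and traces}\label{ssec:HH}

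For a small dg category $\C$ over $k$, let $\HH_*(\C)$ be its Hochschild
homology over $k$, graded homologically. We put $\HH_*(X)=\HH_*(\Perf(X))$.

\begin{defn}
Let $a\colon E\to E[n]$ be a morphism in the homotopy category of a
pretriangulated dg category $\C$. A closed endomorphism of $E$ of degree $n$
representing $a$ is a Hochschild cycle of length zero. Its class
$\tr(a)\in\HH_{-n}(\C)$ is the \emph{trace} of $a$.
\end{defn}

The trace is well defined and $k$-linear in $a$. We use the following standard
properties; see \cite{Ke1,Sh} and \cite[Chapter 4]{Lo}.

\begin{itemize}
\item[(H1)] A quasi-functor $\Phi$ induces a map $\Phi_*$ on $\HH_*$, and
$\Phi_*\tr(a)=\tr(\Phi a)$. Morita equivalences induce isomorphisms.

\item[(H2)] For $u\colon E\to F$ and $v\colon F\to E[n]$ one has
$\tr(v\circ u)=\tr(u[n]\circ v)$.

\item[(H3)] The assignment $W\mapsto(-\otimes W)_*$ is a ring homomorphism
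from $K_0(X)$ to the endomorphism ring of $\HH_*(X)$.

\item[(H4)] There is a natural and associative K\"unneth isomorphism
\[
\HH_*(\C)\otimes\HH_*(\C')\simeq\HH_*(\C\otimes\C').
\]
It sends $\tr(a)\otimes\tr(a')$ to $\tr(a\otimes a')$, and Connes' operator
$\Con\colon\HH_i\to\HH_{i+1}$ satisfies the graded Leibniz rule with respect
to it.
\end{itemize}

By (H1), $\rho_*\iota_*$ is the identity of $\HH_*(\A)$.
Hochschild homology is additive for semiorthogonal decompositions \cite{Ku2}.
An admissible subcategory is smooth and proper, so $\HH_i(\A)$ is dual to
$\HH_{-i}(\A)$ \cite{Sh}. In characteristic zero,
\begin{equation}\label{HKR}
\HH_{-i}(X)\simeq\bigoplus_{q-p=i}H^q(X,\Omega^p_X).
\end{equation}

If $k$ has characteristic zero, we may also view $\C$ as a dg category over
$\Q$. We write $\HH_*(\C/\Q)$ for the resulting Hochschild homology.
The natural map $\HH_*(\C/\Q)\to\HH_*(\C)$ is compatible with quasi-functors,
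traces, K\"unneth maps and $\Con$.

\subsection{Calabi--Yau categories}

\begin{defn}\label{defn:CY}
A proper pretriangulated dg category $\A$ is \emph{Calabi--Yau of dimension
$n\ge0$} if there is a linear form $t\colon\HH_{-n}(\A)\to k$ such that the
pairing
\begin{equation}\label{pairing}
\Hom(E,F)\times\Hom(F,E[n])\to k,\qquad (u,v)\mapsto t(\tr(v\circ u)),
\end{equation}
is perfect for all objects $E$ and $F$.
\end{defn}

Linear forms on $\HH_{-n}(\A)$ correspond to morphisms from the $n$-th shift of
the diagonal bimodule to the Serre bimodule, and the condition says that the
morphism is an isomorphism (see \cite{BD}). So the definition asks that the
Serre functor be isomorphic to $[n]$ at the level of bimodules, or of
Fourier--Mukai kernels. The isomorphisms constructed in \cite{Ku3} are
isomorphisms of kernels, by the conventions of \cite[\S2.1]{Ku3}.

\section{Hochschild classes as traces}\label{sec:trace}

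In this section $k$ has characteristic zero. That the $K$-theory of
square-zero extensions recovers Hochschild homology is an idea of Goodwillie
\cite{Go} and of Dundas and McCarthy \cite{DM}. We derive the concrete form of
it that we need from the following theorem.

\begin{thm}[Goodwillie]\label{thm:Go}
Let $Y$ be a separated scheme of finite type over $k$, and let $Y_0\subset Y$
be defined by a nilpotent ideal. Then the Chern character from relative
$K$-theory to relative negative cyclic homology over $\Q$,
\[
K_i(Y,Y_0)\longrightarrow\HN_i(Y,Y_0/\Q),
\]
is an isomorphism for all $i$.
\qed\end{thm}

The affine case is \cite{Go}. The general case follows by Zariski descent
\cite{TT,Ke2}; see also \cite[\S6]{CHW}. Recall that the composition
$K_0(Y)\to\HN_0(Y/\Q)\to\HH_0(Y/\Q)$ sends the class of a perfect complex $\E$
to $\tr(\id_\E)$.

Let $R$ be a finite dimensional commutative local $k$-algebra with residue
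field $k$. Put $X_R=X\times\Spec R$, and let $D^b(R)$ be the dg derived
category of finitely generated $R$-modules. The external product
$\Perf(X)\otimes\Perf(R)\to\Perf(X_R)$ is a Morita equivalence, so
\[
\HH_*(X_R)=\HH_*(X)\otimes\HH_*(R).
\]
The functor $\mu\colon\Perf(R)\otimes D^b(R)\to\Perf(k)$,
$(P,M)\mapsto P\otimes_RM$, induces a pairing
\[
\la\ ,\ \ra\colon\HH_i(R)\otimes\HH_j(D^b(R))\to\HH_{i+j}(k).
\]
It takes values in $k$ if $i+j=0$ and vanishes otherwise.

\begin{lem}\label{lem:slant}
Let $\E\in\Perf(X_R)$, and write $\tr(\id_\E)=\sum_jx_j\otimes\beta_j$ with
homogeneous $x_j\in\HH_*(X)$ and $\beta_j\in\HH_*(R)$.
Put $E=\E\otimes_Rk\in D(X)$. For $e\in\Ext^n_R(k,k)$, the morphism
$\id_\E\otimes_Re\colon E\to E[n]$ has trace
\[
\tr(\id_\E\otimes_Re)=\sum_j\la\beta_j,\tr(e)\ra\,x_j .
\]
\end{lem}

\begin{proof}
Consider the functor
\[
\Phi\colon\Perf(X_R)\otimes D^b(R)\to\Perf(X),\qquad
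(\mathcal F,M)\mapsto\mathcal F\otimes_RM .
\]
It takes perfect values because $k$ generates $D^b(R)$.
By (H1) and (H4), the left hand side equals
$\Phi_*(\tr(\id_\E)\otimes\tr(e))$. The restriction of $\Phi$ to
$\Perf(X)\otimes\Perf(R)\otimes D^b(R)$ is $\id\otimes\mu$.
Hence $\Phi_*(x\otimes\beta\otimes\gamma)=\la\beta,\gamma\ra x$.
\end{proof}

Put $R_n=k[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)=R_1^{\otimes n}$, and write $t$
for the variable of $R_1$. We have $\HH_1(R_1)=\Omega^1_{R_1/k}=k\,dt$,
with $\Con t=dt$ and $\Con(dt)=0$. Define
\[
\theta=t\otimes dt\otimes\dots\otimes dt\in\HH_{n-1}(R_n),\qquad
\omega=dt\otimes\dots\otimes dt\in\HH_n(R_n).
\]
Then $\Con\theta=\omega$ by (H4).

\begin{lem}\label{lem:nonzero}
There exists $e\in\Ext^n_{R_n}(k,k)$ with $\la\omega,\tr(e)\ra\ne0$.
\end{lem}

\begin{proof}
Let $e_1$ be the class of the extension $0\to k\to R_1\to k\to0$.
Take an elliptic curve $C$ over $k$ and a nontrivial first order deformation
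$\mathcal L$ of the line bundle $\cO_C$. Then
$\id_{\mathcal L}\otimes_{R_1}e_1$ is the class of the nonsplit extension
$0\to\cO_C\to\mathcal L\to\cO_C\to0$. Its trace is nonzero, because $D(C)$ is
Calabi--Yau of dimension $1$ and $\Hom(\cO_C,\cO_C)=k$.
Since $dt$ spans $\HH_1(R_1)$, Lemma \ref{lem:slant} for $C$ shows that
$\la dt,\tr(e_1)\ra\ne0$.

Now take $e=e_1\otimes\dots\otimes e_1$. On external products, the functor
$\mu$ for $R_n$ is the tensor product of $n$ copies of the functor $\mu$ for
$R_1$. So (H4) gives $\la\omega,\tr(e)\ra=\pm\la dt,\tr(e_1)\ra^n$.
\end{proof}

\begin{thm}\label{thm:trace}
Let $n\ge1$. Every class in the image of $\HH_{-n}(X/\Q)\to\HH_{-n}(X)$ is the
trace of a morphism $a\colon E\to E[n]$ in $D(X)$.
\end{thm}

\begin{proof}
Let $\tilde x\in\HH_{-n}(X/\Q)$ have image $x$, and put $R=R_n$.
The algebra $R$ and the class $\theta$ are defined over $\Q$. So we may form
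the K\"unneth product
\[
y=\tilde x\otimes\theta\in\HH_{-1}(X_R/\Q).
\]
It restricts to zero on $X\subset X_R$. The inclusion $X\subset X_R$ has a
retraction, so the relative groups of the pair $(X_R,X)$ are the kernels of
restriction. In particular, $y$ is a relative class.

Connes' operator factors naturally as $\HH_{-1}\to\HN_0\to\HH_0$.
By Theorem \ref{thm:Go}, $\Con y$ is therefore the image of an element of
$K_0(X_R)$. Every element of $K_0(X_R)$ is the class of a perfect complex.
Passing to Hochschild homology over $k$, we obtain $\E\in\Perf(X_R)$ with
\[
\tr(\id_\E)=\Con x\otimes\theta+(-1)^nx\otimes\omega .
\]
Take $e$ as in Lemma \ref{lem:nonzero}, scaled so that
$\la\omega,\tr(e)\ra=(-1)^n$. We have $\la\theta,\tr(e)\ra=0$ for reasons of
degree. Lemma \ref{lem:slant} now gives $\tr(\id_\E\otimes_Re)=x$.
\end{proof}

When $k$ is transcendental over $\Q$, the map in Theorem \ref{thm:trace} need
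not be surjective. This difficulty disappears in the lowest degree.

\begin{lem}\label{lem:bottom}
Let $\A\subset D(X)$ be admissible, and let $i_0$ be the least integer with
$\HH_{i_0}(\A)\ne0$. Then $\HH_{i_0}(\A/\Q)\to\HH_{i_0}(\A)$ is bijective.
\end{lem}

\begin{proof}
Let $M$ and $\Lambda$ be the Hochschild complexes of $\A$ and of $k$ over $\Q$.
Then $\Lambda$ is a commutative dg algebra in homological degrees $\ge0$ with
$H_0(\Lambda)=k$, and $M$ is a dg $\Lambda$-module.
The complex $M\otimes_\Lambda k$ computes $\HH_*(\A)$.
Indeed, for $k$-vector spaces $V_0,\dots,V_q$, the module
$V_0\otimes_\Q\dots\otimes_\Q V_q$ is free over $k^{\otimes_\Q(q+1)}$, and its
base change to $k$ is $V_0\otimes_k\dots\otimes_kV_q$. One applies this in each
degree of the cyclic bar construction.

By the Mayer--Vietoris property for a finite affine cover \cite{Ke2},
$\HH_i(X/\Q)=0$ for $i\ll0$. The same then holds for its direct summand
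$H_i(M)$. Also $M$ is not acyclic, since $\HH_{i_0}(\A)\ne0$.
Let $i_1$ be the least integer with $H_{i_1}(M)\ne0$. By right exactness,
$M\otimes_\Lambda k$ has no homology in degrees below $i_1$, and its homology
in degree $i_1$ is $H_{i_1}(M)\otimes_{H_0(\Lambda)}k=H_{i_1}(M)$.
Hence $i_1=i_0$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:bottom}
Let $\A\subset D(X)$ be admissible. Suppose that $-n<0$ is the least degree in
which $\HH_*(\A)$ is nonzero. Then for each $x\in\HH_{-n}(\A)$ there is a
morphism $a\colon E\to E[n]$ in $D(X)$ with $\rho_*\tr(a)=x$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:bottom}, $\iota_*x$ comes from $\HH_{-n}(X/\Q)$.
By Theorem \ref{thm:trace}, $\iota_*x=\tr(a)$ for some $a$. Apply $\rho_*$.
\end{proof}

\section{Ghost factorization theorem}\label{sec:factor}

In this section $k$ is arbitrary. We repeatedly use the following consequence
of Serre's theorems. For $F\in D(X)$ and $m\gg0$, the sheaves $\cH^j(F)(m)$ are
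globally generated, and the natural maps
\begin{equation}\label{Serre}
H^j(X,F(m))\longrightarrow H^0(X,\cH^j(F)(m))
\end{equation}
are bijective for all $j$.

\begin{thm}\label{thm:factor}
Let $n\ge1$, and let $a\colon E\to E[n]$ be a morphism in $D(X)$.
There exist vector bundles $V_0,V_1,\dots,V_n=V_0$, morphisms
$\delta_i\colon V_{i-1}\to V_i[1]$ and an integer $s$ with the following
properties.
\begin{enumerate}
\item The morphism
$b=(\delta_n[n-1]\circ\dots\circ\delta_2[1]\circ\delta_1)[s]$
satisfies $\tr(b)=\tr(a)$.
\item For each $G\in D(X)$ and all sufficiently large $m$, the twists
$\delta_1(m),\dots,\delta_n(m)$ are $G$-ghosts.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: reduction to a vector bundle.}
If $E=0$ there is nothing to prove. Otherwise let $r$ be the largest integer
with $\cH^r(E)\ne0$. By \eqref{Serre}, for $m\gg0$ there is a morphism
\[
p\colon P=\cO(-m)^{\oplus c}[-r]\longrightarrow E
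\]
which is surjective on $\cH^r$. Moreover, since $n\ge1$,
\[
\Hom(P,E[n])=H^0(X,\cH^{r+n}(E)(m))^{\oplus c}=0 .
\]
Let $u\colon E\to E'$ be the cone of $p$. As $a\circ p=0$, we can write
$a=v\circ u$ with $v\colon E'\to E[n]$. By (H2), the morphism
$a'=u[n]\circ v\colon E'\to E'[n]$ has the same trace as $a$.

We have $\cH^j(E')=0$ for $j\ge r$ and $\cH^j(E')=\cH^j(E)$ for $j\le r-2$.
There is also an exact sequence
\[
0\to\cH^{r-1}(E)\to\cH^{r-1}(E')\to\cO(-m)^{\oplus c}\to\cH^r(E)\to0 .
\]
Replace $(E,a)$ by $(E',a')$ and repeat. After finitely many steps, $E$ is a
shift of a coherent sheaf. Each further step replaces this sheaf by a syzygy.
Since $X$ is smooth, after $\dim X$ more steps we reach $E=V[s]$, where $V$ is
a vector bundle, possibly zero. The morphism is then the shift by $s$ of a
class in $\Ext^n(V,V)$.

\emph{Step 2: factorization.}
Let $V,W$ be vector bundles and let $\alpha\in\Ext^j(V,W)$ with $j\ge2$.
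Choose an exact sequence
\[
0\to V'\to\cO(-m)^{\oplus c}\to V\to0
\]
with $H^j(X,W(m))=0$. Then $V'$ is a vector bundle, and the connecting map
$\Ext^{j-1}(V',W)\to\Ext^j(V,W)$ is surjective. So $\alpha$ is the Yoneda
product of a class in $\Ext^1(V,V')$ and a class in $\Ext^{j-1}(V',W)$.
Induction on $j$ gives the bundles $V_i$ and the classes $\delta_i$,
and proves (1).

\emph{Step 3: twisting.}
An extension of vector bundles splits on every affine open subset. Hence
\[
\id\otimes\delta_i\colon G^\vee\otimes V_{i-1}\to G^\vee\otimes V_i[1]
\]
is zero on all cohomology sheaves. Take $m$ so large that \eqref{Serre} is
bijective for the $n$ complexes $G^\vee\otimes V_i[1]$. By naturality of
\eqref{Serre}, the morphism $\id\otimes\delta_i(m)$ is zero on $H^j(X,-)$ for
all $j$. This says that $\delta_i(m)$ is a $G$-ghost.
\end{proof}

\begin{lem}\label{lem:unip}
Let $T$ be the automorphism of $\HH_*(X)$ induced by $-\otimes\cO(1)$.
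Let $\varphi$ be a linear map from $\HH_*(X)$ to a vector space, and suppose
$\varphi(x)\ne0$. Then $\varphi(T^mx)\ne0$ for infinitely many $m\ge0$.
\end{lem}

\begin{proof}
The Koszul complex of $l$ sections generating $\cO(1)$ is exact, so
$([\cO(1)]-1)^l=0$ in $K_0(X)$. By (H3), $U=T-1$ satisfies $U^l=0$.
In characteristic zero,
\[
\varphi(T^mx)=\sum_{j<l}\binom mj\varphi(U^jx)
\]
is a polynomial in $m$ which does not vanish at $m=0$. It therefore has only
finitely many zeros. In characteristic $p$ we have $T^{p^e}=1$ as soon as
$p^e\ge l$, and any multiple $m$ of $p^e$ will do.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $\A\subset D(X)$ be admissible and let $n\ge1$. If some morphism
$a\colon E\to E[n]$ in $D(X)$ satisfies $\rho_*\tr(a)\ne0$, then
$\Rdim\A\ge n$.
\end{cor}

\begin{proof}
Take $\delta_i$ and $b$ as in Theorem \ref{thm:factor}, and let $G\in\A$.
By Lemma \ref{lem:unip}, we can choose $m$ such that all $\delta_i(m)$ are
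$\iota G$-ghosts and
\[
\tr\bigl(\rho(b(m))\bigr)=\rho_*T^m\tr(a)\ne0 .
\]
In particular $\rho(b(m))\ne0$. The adjunction
$\Hom_\A(G,\rho(-))=\Hom_{D(X)}(\iota G,-)$ shows that each
$\rho(\delta_i(m))$ is a $G$-ghost. Thus $\rho(b(m))$ is a nonzero composition
of $n$ $G$-ghosts in $\A$. Since $G$ was arbitrary, Lemma \ref{lem:ghost}
applies.
\end{proof}

\begin{rem}
The twist by $\cO(m)$ usually does not preserve $\A$. There is thus no direct
relation between $\rho(b)$ and $\rho(b(m))$, and the nonvanishing of the former
would not by itself imply that of the latter. It is the trace that carries the
nonvanishing from $m=0$ to large $m$.
\end{rem}

\section{Rouquier dimension of admissible subcategories}\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective scheme over $k$, and let $\A\subset D(X)$ be a
nonzero admissible subcategory.
\begin{enumerate}
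\item If $k$ has characteristic zero and $\HH_i(\A)\ne0$, then
$\Rdim\A\ge|i|$.
\item If $\A$ is Calabi--Yau of dimension $n$, then $\Rdim\A\ge n$.
Here $k$ is arbitrary.
\end{enumerate}
\end{thm}

An exceptional object contributes only to $\HH_0$. So part (1), additivity and
\eqref{HKR} give the following.

\begin{cor}\label{cor:level}
Let $k$ have characteristic zero, and let $\A\subset D(X)$ be the orthogonal of
an exceptional collection. If $H^q(X,\Omega_X^p)\ne0$, then
$\Rdim\A\ge|p-q|$.
\qed\end{cor}

\subsection{Generation by a countable family}

The objects produced in the proof of Theorem \ref{thm:main} depend on the
generator. In the Calabi--Yau case, the next theorem shows that the number $n$
is also an upper bound, provided that the generator may grow with the object.
Put
\[
G_s=\lambda\bigl(\cO\oplus\cO(-1)\oplus\dots\oplus\cO(-s)\bigr)\in\A .
\]

\begin{thm}\label{thm:count}
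Let $\A\subset D(X)$ be an admissible subcategory which is Calabi--Yau of
dimension $n$. Then $\A=\bigcup_{s\ge0}\la G_s\ra_{n+1}$.
\end{thm}

If a single $s$ sufficed, then $\Rdim\A=n$ would follow. Our proof gives no
such uniformity.

\subsection{Graded matrix factorizations}

Let $k$ be algebraically closed of characteristic zero. Give the variables of
$k[x_1,\dots,x_r]$ positive integer weights $w_1,\dots,w_r$ with no common
divisor. Let $f\in(x_1,\dots,x_r)^2$ be homogeneous of degree $h$, with an
isolated critical point at the origin. Its \emph{central charge} is
\[
\hat c(f)=\sum_{i=1}^r\Bigl(1-\frac{2w_i}h\Bigr).
\]
We denote by $\HMF(f)$ the homotopy category of graded matrix factorizations
of $f$. It is equivalent to the graded singularity category of
$k[x_1,\dots,x_r]/(f)$ \cite{Or2}.

\begin{thm}\label{thm:mf}
If $\hat c(f)$ is an integer, then $\Rdim\HMF(f)\ge\hat c(f)$.
\end{thm}

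The theorem includes categories which are not Calabi--Yau, and for them it can
be stronger than Theorem \ref{thm:main}\,(1); see section \ref{sec:list}.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:count} and \ref{thm:mf}}
\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

(1) Let $-n$ be the least degree in which $\HH_*(\A)$ is nonzero.
Since $\HH_i(\A)$ and $\HH_{-i}(\A)$ are dual, $n\ge|i|$.
We may assume $n\ge1$. Corollary \ref{cor:bottom} provides
$a\colon E\to E[n]$ with $\rho_*\tr(a)\ne0$, and
Corollary \ref{cor:criterion} gives $\Rdim\A\ge n$.

(2) Again we may assume $n\ge1$. Take any nonzero $E\in\A$. Since
\eqref{pairing} is perfect and $\id_E\ne0$, there exists $a\colon E\to E[n]$
with $t(\tr(a))\ne0$. Then $\rho_*\tr(\iota a)=\tr(a)\ne0$, and
Corollary \ref{cor:criterion} applies.
\qed

\subsection{Proof of Theorem \ref{thm:count}}

As in \cite{Ol1}, we work with morphisms that vanish on cohomology sheaves.
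The new point is the following statement about their traces.

\begin{lem}\label{lem:vanish}
Let $n\ge0$, and let
\[
E_0\xrightarrow{u_1}E_1\xrightarrow{u_2}\cdots
\xrightarrow{u_{n+1}}E_{n+1}=E_0[n]
\]
be morphisms in $D(X)$, each zero on all cohomology sheaves.
Then $\tr(u_{n+1}\circ\dots\circ u_1)=0$.
\end{lem}

\begin{proof}
We use induction on the number of nonzero cohomology sheaves of $E_0$.
The case $E_0=0$ is clear. Let $r$ be the largest integer with
$\cH^r(E_0)\ne0$. Using canonical truncations, put
\[
E_i'=\tau_{\le r-i}E_i,\qquad F=\tau_{\le r-1}E_0 .
\]
Then $E'_0=E_0$ and $E'_{n+1}=F[n]$. The composition
\[
E'_{i-1}\to E_{i-1}\xrightarrow{u_i}E_i\to\tau_{\ge r-i+1}E_i
\]
goes from a complex in degrees $\le r-i+1$ to one in degrees $\ge r-i+1$.
It is therefore determined by its effect on $\cH^{r-i+1}$, and so it is zero.
Hence $u_i$ lifts to $u_i'\colon E'_{i-1}\to E'_i$.
The morphism $E_i'\to E_i$ is injective on cohomology sheaves, so $u'_i$ is
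again zero on them.

Put $v=u'_{n+1}\circ\dots\circ u'_1\colon E_0\to F[n]$, and let
$j\colon F\to E_0$ be the canonical morphism.
Then $u_{n+1}\circ\dots\circ u_1=j[n]\circ v$, which by (H2) has the same trace
as $v\circ j$. The latter is the composition of the $n+1$ morphisms
$u_1'\circ j,u_2',\dots,u'_{n+1}$, all zero on cohomology sheaves.
Its trace vanishes by the induction hypothesis applied to $F$.
\end{proof}

Let $E\in\A$ and put $E_0=E$. For $i=0,\dots,n$, use \eqref{Serre} to choose a
triangle
\[
P_i\to E_i\xrightarrow{u_{i+1}}E_{i+1}\to P_i[1]
\]
in $D(X)$ such that $P_i$ is a finite sum of shifts of sheaves $\cO(-m)$,
$m\ge0$, and $P_i\to E_i$ is surjective on all cohomology sheaves.
Then each $u_i$ is zero on cohomology sheaves.
Put $u=u_{n+1}\circ\dots\circ u_1$. By the octahedral axiom there is a triangle
\[
Q\to E\xrightarrow{u}E_{n+1}\to Q[1]
\]
in which $Q$ is an iterated extension of $P_0,\dots,P_n$.
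Thus $\lambda Q\in\la G_s\ra_{n+1}$ for some $s$.

It remains to show that $\lambda u\colon E\to\lambda E_{n+1}$ is zero, for then
$E$ is a direct summand of $\lambda Q$.
Let $v\colon\lambda E_{n+1}\to E[n]$ be any morphism, and let
$v'\colon E_{n+1}\to E[n]$ correspond to it by adjunction. Then
\[
v\circ\lambda u=(v'\circ u_{n+1})\circ u_n\circ\dots\circ u_1 .
\]
By Lemma \ref{lem:vanish}, this morphism has trace zero in $\HH_{-n}(X)$.
As $\iota_*$ is injective, it has trace zero in $\HH_{-n}(\A)$.
This holds for every $v$, and \eqref{pairing} is perfect. Hence $\lambda u=0$.
\qed

\subsection{Proof of Theorem \ref{thm:mf}}

Put $w=w_1+\dots+w_r$ and $n=\hat c(f)=r-2w/h$. We may assume $n\ge1$.
By hypothesis, $2w/h$ is a positive integer.

Suppose first that $2w/h$ is even, so that $h$ divides $w$.
The equation $f=0$ defines a smooth proper Deligne--Mumford stack $\X$ in the
weighted projective stack $\PP(w_1,\dots,w_r)$. We use three known results.
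\begin{itemize}
\item[(a)] There is a semiorthogonal decomposition
\[
D(\X)=\la\A,\cO,\dots,\cO(w-h-1)\ra,
\]
and $\A$ is Calabi--Yau of dimension $r-2w/h=n$
(Kuznetsov \cite[\S4]{Ku3}). If $w=h$, then $\A=D(\X)$.
\item[(b)] As a triangulated category, $\A$ is equivalent to $\HMF(f)$
(Orlov \cite{Or2}).
\item[(c)] The dg category of perfect complexes on a smooth proper
Deligne--Mumford stack in characteristic zero is quasi-equivalent to an
admissible subcategory of $\Perf(X)$ for some smooth projective $X$
(Bergh--Lunts--Schn\"urer \cite{BLS}).
\end{itemize}
The category $\HMF(f)$ is nonzero because $f$ is singular at the origin.
By (a) and (c), Theorem \ref{thm:main}\,(2) applies to $\A$.
By (b), $\Rdim\HMF(f)\ge n$.

Suppose next that $2w/h$ is odd. Then $h$ is even. Following Kn\"orrer
\cite{Kn}, consider $g=f+z^2$, where $z$ is a new variable of weight $h/2$.
We have $\hat c(g)=n$, and $h$ divides $w+h/2$. So $\Rdim\HMF(g)\ge n$ by the
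first case.

Put $S_f=k[x]/(f)$ and $S_g=k[x,z]/(g)$. The element $z$ is a nonzerodivisor
on $S_g$, and $S_f=S_g/(z)$. Restriction of scalars and $-\otimes_{S_g}S_f$
therefore both preserve bounded complexes and perfect complexes. They induce
exact functors between the graded singularity categories,
\[
i_*\colon\HMF(f)\to\HMF(g),\qquad i^*\colon\HMF(g)\to\HMF(f).
\]
The object $i_*i^*M$ is the cone of $z\colon M(-h/2)\to M$.
If $D$ is the differential of the matrix factorization $M$, differentiating
$D^2=g$ gives
\[
D\,\partial_zD+\partial_zD\,D=2z .
\]
So $z$ is null-homotopic, and $M$ is a direct summand of $i_*i^*M$.
Consequently, $\HMF(f)=\la G\ra_{d+1}$ implies
$\HMF(g)=\la i_*G\ra_{d+1}$. It follows that
$\Rdim\HMF(f)\ge\Rdim\HMF(g)\ge n$.
\qed

\section{Examples}\label{sec:list}

In this section $k$ is the field of complex numbers.

\subsection{Kuznetsov components of hypersurfaces}

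Let $X\subset\PP^{r-1}$ be a smooth hypersurface $f=0$ of degree $d$, with
$3\le d\le r$. Its Kuznetsov component
\[
\A_X=\la\cO,\dots,\cO(r-d-1)\ra^\perp
\]
is equivalent to $\HMF(f)$ \cite{Or2}.
By Griffiths \cite{Gr}, the primitive part of $H^{r-2-q,q}(X)$ is the piece of
degree $(q+1)d-r$ of the Jacobian ring of $f$. The first nonzero one has
$q=\lceil r/d\rceil-1$. Corollary \ref{cor:level} and Theorem \ref{thm:mf}
thus give
\begin{align}
\Rdim\A_X&\ge r-2\lceil r/d\rceil, \label{b1}\\
\Rdim\A_X&\ge r-2r/d\qquad\text{if $d$ divides $2r$.}\label{b2}
\end{align}
The two bounds agree when $d$ divides $r$, which is the Calabi--Yau case.
The following values hold for every smooth hypersurface of the given type.

\begin{center}
\begin{tabular}{l|c|c|c|c}
$X$ & $(r,d)$ & $\hat c$ & bound \eqref{b1} & bound \eqref{b2}\\ \hline
cubic fourfold & $(6,3)$ & $2$ & $2$ & $2$\\
cubic sixfold & $(8,3)$ & $8/3$ & $2$ & --\\
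cubic sevenfold & $(9,3)$ & $3$ & $3$ & $3$\\
cubic of dimension $3n-2$ & $(3n,3)$ & $n$ & $n$ & $n$\\
quartic fourfold & $(6,4)$ & $3$ & $2$ & $3$\\
quartic sixfold & $(8,4)$ & $4$ & $4$ & $4$\\
quintic eightfold & $(10,5)$ & $6$ & $6$ & $6$\\
sextic sevenfold & $(9,6)$ & $6$ & $5$ & $6$
\end{tabular}
\end{center}

\subsection{Other weights}

We record some values of Theorem \ref{thm:mf}, writing the weights and the
degree as $(w_1,\dots,w_r;h)$.

\medskip
\noindent$\bullet$\ $(1,1,1,1,2;4)$, $\hat c=2$.
The Kuznetsov component of a smooth quartic double solid has Rouquier
dimension at least $2$, although its Hochschild homology lies in degrees
$-1,0,1$.

\noindent$\bullet$\ $(1,1,1,1,1,1,2;4)$, $\hat c=3$.
The Kuznetsov component of a smooth quartic double fivefold has Rouquier
dimension at least $3$.

\noindent$\bullet$\ $(1,\dots,1;2r)$ with $r\ge3$ variables, $\hat c=r-1$.
The category $\HMF(f)$ has Rouquier dimension at least $r-1$. This is one more
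than the dimension of the projective hypersurface $f=0$.

\end{document}
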